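\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}

\begin{document}

\title[Negative curvature on holomorphically convex manifolds]{Negatively curved K\"ahler metrics on holomorphically convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the existence of a complete K\"ahler metric with negative holomorphic bisectional curvature on a holomorphically convex manifold is decided along its exceptional set. If this set has dimension at most one, the criterion is ampleness of the cotangent bundle on compact curves. For strongly pseudoconvex surfaces it is a genus inequality. Ampleness is not sufficient for exceptional sets of dimension two, nor for projective fourfolds. We also extend the Wu--Yang description of negatively curved Calabi metrics to all Griffiths negative bundles.
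\end{abstract}

\subjclass[2020]{32Q05, 32Q15, 32E05, 53C55}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}
Attempts to extend the uniformization theorem to higher dimensions lead one to ask which complex manifolds carry complete K\"ahler metrics of negative curvature; see Greene--Wu \cite{GW} and Yau \cite{Yau}. We write $BI<0$ (resp.\ $BI\le 0$) when the holomorphic bisectional curvature is negative (resp.\ nonpositive). Manifolds are connected unless stated otherwise, and $TX$ is the holomorphic tangent bundle.

Three families of complete noncompact examples are the starting point of this paper.

(1) Every Stein manifold has a complete K\"ahler metric with $BI<0$. Indeed it embeds properly in some $\C^N$, and $\C^N$ has such metrics (see \cite[Appendix A]{WY}).

(2) Let $(M,g)$ be compact K\"ahler with $BI<0$, and let $L$ be a line bundle whose curvature is a negative constant multiple of $\omega_g$. Wu--Yang \cite[Theorem 1.1]{WY} classified the complete metrics with $BI<0$ on the total space of $L^{\oplus r}$ that arise from Calabi's ansatz \cite{Calabi}. They correspond to functions $\chi$ on $[0,\infty)$ with $\chi(0)=0$ and $\chi'<0$.

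(3) Wang \cite[Theorem 1.1]{Wang} then settled the existence problem for all vector bundles $E$ over a compact manifold $M$. The total space has a complete K\"ahler metric with $BI<0$ if and only if $M$ has one and $E$ is Griffiths negative. He also showed that the analogous statement for $BI\le0$ is false.

All these manifolds are holomorphically convex, and we study the problem in that class. No bundle structure or circle action is assumed. A holomorphically convex manifold $X$ has a Remmert reduction $\rho:X\to Y$, which is a proper surjection with connected fibers onto a Stein space such that $\rho_*\OO_X=\OO_Y$. The \emph{exceptional set} $A$ is the union of the fibers of positive dimension. It is a closed analytic subset, and it contains every compact irreducible subvariety of positive dimension. We allow $A$ to be singular and noncompact, and $T_xA$ denotes the Zariski tangent space of the reduced space $A$. One calls $X$ \emph{$1$-convex}, or strongly pseudoconvex, if $\rho(A)$ is finite.

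\begin{theorem}\label{main1}
Let $X$ be a holomorphically convex manifold with exceptional set $A$, and let $\alpha\in H^2(X,\R)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\alpha$ contains a complete K\"ahler metric with $BI<0$.
\item On some neighborhood of $A$, $\alpha$ contains a K\"ahler metric with $BI<0$.
\item On some neighborhood of $A$, $\alpha$ contains a K\"ahler metric for which $TX|_A$ is Griffiths negative, in the sense that
\begin{equation}\label{star}
R(U,\overline U,W,\overline W)<0\quad\text{for all }x\in A,\ 0\ne U\in T_xA,\ 0\ne W\in T_xX.
\end{equation}
\end{enumerate}
Conditions (i) and (ii) are also equivalent when $BI<0$ is replaced by $BI\le0$.
\end{theorem}

For a vector bundle, \eqref{star} can be read off along the zero section. This gives the existence results in (2) and (3), and it allows noncompact bases.

\begin{corollary}\label{bundles}
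Let $E$ be a holomorphic vector bundle over a holomorphically convex manifold $M$. The total space of $E$ has a complete K\"ahler metric with $BI<0$ if and only if $M$ has a K\"ahler metric with $BI<0$ and $E$ has a Griffiths negative metric.
\end{corollary}

When $A$ is a curve, the criterion can be stated without reference to any metric.

\begin{theorem}\label{main2}
Let $X$ be a holomorphically convex manifold with $\dim A\le1$. Then $X$ has a complete K\"ahler metric with $BI<0$ if and only if $\nu^*\Omega^1_X$ is ample for the normalization $\nu:\Sigma\to C$ of every compact irreducible curve $C\subset X$. In that case, every class in $H^2(X,\R)$ that is positive on all compact curves contains such a metric.
\end{theorem}

\begin{corollary}\label{surfaces}
Let $X$ be a holomorphically convex surface with $\dim Y=2$, for instance a noncompact strongly pseudoconvex surface. The following are equivalent.
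\begin{enumerate}[label=(\roman*)]
\item $X$ has a complete K\"ahler metric with $BI<0$.
\item $X$ has a Hermitian metric with negative holomorphic sectional curvature.
\item Every compact irreducible curve $C\subset X$ satisfies
\begin{equation}\label{genus}
2g(C)-2>\sum_b(m_b-1).
\end{equation}
Here $g(C)$ is the geometric genus, and $m_b$ runs over the multiplicities of the branches of $C$ at its singular points.
\end{enumerate}
\end{corollary}

These results produce the following examples.

(1) Let $X$ be a resolution of a normal Stein surface whose exceptional curves are smooth of genus at least two. Then $X$ has a complete K\"ahler metric with $BI<0$, however these curves meet each other.

(2) Nodes play no role in \eqref{genus}. A curve of geometric genus two may have any number of nodes and one ordinary cusp, but it may not have two cusps.

(3) In any dimension, Theorem \ref{main2} applies when $A$ is a smooth curve of genus at least two with ample conormal bundle. The germ of $X$ along $A$ need not be isomorphic to that of the normal bundle.

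(4) On a Stein manifold, every class in $H^2(X,\R)$ contains a complete K\"ahler metric with $BI<0$.

\begin{remark}
The necessity of \eqref{genus} is due to Demailly \cite[Theorem 8.1]{Demailly}, and Corollary \ref{surfaces} gives a converse for these surfaces. The proof of Theorem \ref{main2} starts from the theorem of Umemura \cite{Umemura} and Campana--Flenner \cite{CF} that an ample bundle on a compact Riemann surface is Griffiths positive. What has to be added is a K\"ahler metric near a singular curve, in a class that extends to $X$.
\end{remark}

\begin{remark}
We correct the curvature in normal directions by a potential that vanishes to fourth order. Wang \cite[Section 5]{Wang} does this along a zero section, and Wan \cite[Section 1.2]{Wan26} along the ramification curves of certain cyclic covers of surfaces. Lemma \ref{normal} is a version for arbitrary analytic subsets. Theorem \ref{main1} is of interest when $A\neq X$. If $A=X$, it only says that completeness can be arranged.
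\end{remark}

We now return to Calabi's ansatz. Wang uses particular polynomial profiles, and our next result determines which profiles can occur. Let $(M,g)$ be a compact K\"ahler manifold of positive dimension with $BI<0$. Let $\pi:(E,h)\to M$ be Griffiths negative, and put $t=|v|_h^2$. For $K>0$ and $u\in C^\infty[0,\infty)$ with $q=(tu')'>0$, set
\[
\omega_K=K\pi^*\omega_g+\ddb u(t),\qquad \chi=-tq'/q .
\]
Every smooth $\chi$ with $\chi(0)=0$ arises in this way, and it determines $u$ up to an additive constant and a positive factor. The form $\ddb\log t$ descends to a K\"ahler form $\vartheta$ on the bundle of lines $\PP(E)$. Define
\[
G(\xi,\eta)=|\xi|^2|\eta|^2+|\langle\xi,\eta\rangle|^2,\qquad
p_0=\max_{\xi,\eta\ne0}\frac{R^\vartheta(\xi,\overline\xi,\eta,\overline\eta)}{G(\xi,\eta)},
\]
where lengths are measured by $\vartheta$.

\begin{theorem}\label{main3}
With this notation, the following hold.
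\begin{enumerate}[label=(\roman*)]
\item If $\chi'<0$ on $[0,\infty)$ and $1-\chi(\infty)>p_0$, then $\omega_K$ is a complete K\"ahler metric with $BI<0$ for all large $K$. If moreover $p_0\le1$, this holds for all $K>0$.
\item If $\omega_K$ has $BI<0$ for some $K>0$, then $\chi'<0$ on $[0,\infty)$ and $1-\chi(\infty)\ge p_0$.
\end{enumerate}
\end{theorem}

For the bundles of Wu--Yang, $\vartheta$ is the product of a multiple of $\omega_g$ with the Fubini--Study metric, so $p_0\le1$. Theorem \ref{main3} then reduces to their correspondence for $BI<0$. The borderline case $1-\chi(\infty)=p_0>1$ is not decided here.

\subsection{Further discussions}
A metric with $BI<0$ forces the following condition.
\begin{itemize}
\item \textbf{Condition (Amp)}: the pullback of $\Omega^1_X$ to the normalization of each compact irreducible subvariety of $X$ is ample.
\end{itemize}
In view of Theorem \ref{main2}, one may hope that (Amp) is sufficient on every holomorphically convex K\"ahler manifold. This is false, and the bound $\dim A\le1$ is sharp.

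\begin{theorem}\label{main4}
There are holomorphically convex K\"ahler manifolds $X_1,X_2,X_3$ that satisfy (Amp) and have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $X_1$ is a surface, proper over $\C$, with no K\"ahler metric with $BI\le0$. Yet each fiber has a neighborhood that carries a K\"ahler metric with $BI<0$.
\item $X_2$ is a $1$-convex fourfold whose exceptional set is a smooth surface, and $TX_2$ has no Griffiths negative Hermitian metric.
\item $X_3$ is a projective fourfold with ample cotangent bundle, and $TX_3$ has no Griffiths negative Hermitian metric.
\end{enumerate}
\end{theorem}

Part (i) is elementary. Parts (ii) and (iii) rely on the counterexample to Griffiths' conjecture in the preprint of Du--Xie \cite{DX}; a different counterexample is given in \cite{OAI}. Du and Xie ask about the cotangent bundles of complete intersections, and (iii) does not answer that question. We also leave the following open.

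\begin{question}
Is (Amp) sufficient for $1$-convex threefolds, or for compact surfaces?
\end{question}

\begin{question}
Does Corollary \ref{bundles} hold over every complete K\"ahler manifold with $BI<0$?
\end{question}

Section \ref{sec2} rewrites $BI<0$ as a linear inequality. Theorem \ref{main1} and Corollary \ref{bundles} are proved in Section \ref{sec3}, and Theorem \ref{main2} and Corollary \ref{surfaces} in Section \ref{sec4}. Section \ref{sec5} treats Calabi metrics. The examples of Theorem \ref{main4} are constructed in Appendix \ref{app}.

\section{K\"ahler geometry and second order operators}\label{sec2}

A Hermitian bundle is Griffiths seminegative exactly when its squared norm is plurisubharmonic on the total space. This classical condition is linear in the metric, a point that is also exploited in \cite{DX}. We need a version of it in terms of K\"ahler potentials.

Let $\mathcal D\to X$ be the vector bundle whose fiber at $x$ consists of the functionals
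\[
f\longmapsto (a^{ij}\partial_i\partial_jf+Z^k\partial_kf)(x)
\]
on holomorphic germs. Fix a Hermitian norm on $\mathcal D$. A holomorphic germ $\gamma(s,\tau)$ from $(\C^2,0)$ to $(X,x)$ defines
\[
Df=\partial_s\partial_\tau(f\circ\gamma)(0),\qquad\text{that is,}\qquad D=U^iW^j\partial_i\partial_j+Z^k\partial_k,
\]
where $U=\gamma_s(0)$, $W=\gamma_\tau(0)$ and $Z=\gamma_{s\tau}(0)$. The second order part of $D$ is the symmetric product $U\odot W$, which vanishes only if $U=0$ or $W=0$. These operators form a cone $\mathcal C\subset\mathcal D$. It is closed, since it is defined by $\operatorname{rank}(a^{ij})\le2$ for the symmetric matrix $(a^{ij})$. Let $\mathcal S$ be the set of unit vectors in $\mathcal C$. The part of $\mathcal S$ over a compact set is compact.

For a closed real $(1,1)$-form $\theta$ with local potential $\varphi$, define
\[
N_\theta(D)=N_\varphi(D)=D\overline D\varphi=\partial_s\partial_{\overline s}\partial_\tau\partial_{\overline\tau}(\varphi\circ\gamma)(0).
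\]
This does not depend on the potential, and it is linear in $\theta$. For a holomorphic map $F$ and a holomorphic function $f$,
\begin{equation}\label{rules}
N_{F^*\theta}(D)=N_\theta(F_*D),\qquad N_{|f|^2}(D)=|Df|^2 .
\end{equation}

\begin{lemma}\label{linear}
The form $\theta$ is positive with $BI<0$ at $x$ if and only if $N_\theta>0$ on $\mathcal S_x$. If $\theta$ is positive at $x$, then it has $BI\le0$ at $x$ if and only if $N_\theta\ge0$ on $\mathcal S_x$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{linear}]
If $U\odot W=0$, then $N_\theta(D)=\theta_{i\overline j}Z^i\overline{Z^j}$. So $N_\theta>0$ forces $\theta>0$. Now assume $\theta>0$ at $x$. In normal coordinates at $x$,
\begin{equation}\label{NR}
N_\theta(D)=|Z|^2-R(U,\overline U,W,\overline W).
\end{equation}
Both statements follow, because $U,W,Z$ are arbitrary.
\end{proof}

We will use the following consequence of compactness twice.

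\begin{lemma}\label{compact}
Let $N_1,N_2$ be continuous functions on a compact set. Suppose that $N_2\ge0$, and that $N_1>0$ wherever $N_2=0$. Then $N_1+KN_2>0$ for all large $K$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compact}]
On the compact set $\{N_1\le0\}$, the function $N_2$ has a positive lower bound.
\end{proof}

\section{Negatively curved metrics on holomorphically convex manifolds}\label{sec3}

We first obtain negative curvature near $A$. We then extend the form to $X$, and finally correct it away from $A$ with holomorphic functions.

\begin{lemma}[correction in the normal directions]\label{normal}
Let $A$ be any closed analytic subset of a K\"ahler manifold $(X,\theta)$, and assume \eqref{star}. Then there is $\varphi\in C^\infty(X,\R)$ such that $\theta+\ddb\varphi$ is K\"ahler with $BI<0$ near $A$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{normal}]
Choose a locally finite family of open sets $\mathcal U_j$ on which the ideal of $A$ is generated by finitely many functions $f_{jk}$. Choose compact sets $B_j\subset A\cap\mathcal U_j$ that cover $A$, and cutoff functions $\beta_j\ge0$ that have compact support in $\mathcal U_j$ and are positive on $B_j$. Put
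\[
\varphi_j=\beta_j\sum_{k,l}|f_{jk}f_{jl}|^2 .
\]
The products $f_{jk}f_{jl}$ vanish to second order along $A$. So at a point $x\in A$ no derivative can fall on $\beta_j$, and
\[
N_{\varphi_j}(D)=\beta_j(x)\sum_{k,l}\bigl|Uf_{jk}\,Wf_{jl}+Uf_{jl}\,Wf_{jk}\bigr|^2\ge0 .
\]
The sum vanishes only if one of the vectors $(Uf_{jk})_k$ and $(Wf_{jk})_k$ is zero, that is, only if $U$ or $W$ lies in $T_xA$. For such $D\in\mathcal S_x$ we have $N_\theta(D)>0$, by \eqref{star} and \eqref{NR}.

Lemma \ref{compact} gives $K_j>0$ with $N_\theta+K_jN_{\varphi_j}>0$ on $\mathcal S$ over $B_j$. For $\varphi=\sum_jK_j\varphi_j$ we get $N_\theta+N_\varphi>0$ on $\mathcal S$ over $A$, hence over a neighborhood of $A$. Now apply Lemma \ref{linear}.
\end{proof}

In the next two lemmas $X$ is holomorphically convex and $A$ is its exceptional set. Recall that $A=\rho^{-1}(\rho(A))$, that $\rho(A)$ is analytic, and that $\rho$ maps $X\setminus A$ biholomorphically onto $Y\setminus\rho(A)$.

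\begin{lemma}[extension of the form]\label{extend}
Let $\theta_0$ be a closed real $(1,1)$-form that represents $\alpha\in H^2(X,\R)$ on a neighborhood of $A$. Then $\alpha$ has a real representative of type $(1,1)$ on $X$ that equals $\theta_0$ near $A$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{extend}]
Take any real representative of $\alpha$, and cut off a primitive of its difference with $\theta_0$. This gives a representative $\sigma$ that equals $\theta_0$ on a neighborhood $\mathcal U$ of $A$. The map $\rho$ is proper, and $\rho(A)$ has a basis of Stein neighborhoods by Siu's theorem \cite{Siu}. So we may assume that $\mathcal U=\rho^{-1}(Y')$ with $Y'$ Stein.

For $k\ge1$, the sheaf $R^k\rho_*\OO_X$ is coherent by Grauert's theorem, and it is supported on $\rho(A)$. The Leray spectral sequence and Cartan's Theorem B show that restriction is an isomorphism:
\[
H^k(X,\OO)=H^0(Y,R^k\rho_*\OO_X)=H^0(Y',R^k\rho_*\OO_X)=H^k(\mathcal U,\OO).
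\]
The form $\sigma^{0,2}$ is $\overline\partial$-closed and vanishes on $\mathcal U$. By the case $k=2$, we have $\sigma^{0,2}=\overline\partial\lambda$ on $X$. By the case $k=1$, we may subtract a global $\overline\partial$-closed form from $\lambda$ so that $\lambda=\overline\partial f$ on $\mathcal U$. After also subtracting $\overline\partial$ of a cutoff of $f$, we have $\lambda=0$ near $A$. The form $\sigma-d(\lambda+\overline\lambda)$ is the required representative.
\end{proof}

\begin{lemma}[correction by holomorphic functions]\label{global}
Let $\theta$ be a closed real $(1,1)$-form on $X$ that is K\"ahler with $BI<0$ (resp.\ $BI\le0$) on an open neighborhood $\mathcal U$ of $A$. Then there is a locally uniformly convergent sum $\psi=\sum_k|f_k|^2$, with $f_k\in\OO(X)$, such that $\theta+\ddb\psi$ is a complete K\"ahler metric with $BI<0$ (resp.\ $BI\le0$).
\end{lemma}

\begin{proof}[Proof of Lemma \ref{global}]
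By the Cauchy estimates, such sums are smooth and can be differentiated term by term. By \eqref{rules}, they satisfy $N_\psi\ge0$ everywhere.

Exhaust $X$ by compact $\OO(X)$-convex sets $X_j\subset\operatorname{int}X_{j+1}$, $j\ge1$, and put $X_{-1}=X_0=\emptyset$. For $j\geq0$ the set
\[
B_j=X_{j+1}\setminus(\operatorname{int}X_j\cup\mathcal U)
\]
is compact and disjoint from $X_{j-1}\cup A$.

Fix $x\in B_j$, and choose $g\in\OO(X)$ with $|g|<1$ on $X_{j-1}$ and $|g(x)|>1$. Since $x\notin A$ and $Y$ is Stein, some global holomorphic functions form coordinates near $x$. Let $p_i$ be the monomials of degree at most two in these functions. Let $B$ be a compact neighborhood of $x$ in this chart on which $|g|\ge b>1$.

For $x'\in B$ and $D\in\mathcal D_{x'}$, consider the functional $D_mf=g(x')^{-m}D(g^mf)$ on $2$-jets at $x'$. The $2$-jet of $g(x')^mg^{-m}$ at $x'$ is $O(m^2)$, so $|D|\le Cm^2|D_m|$. The $p_i$ span the $2$-jets at every point of $B$. Hence
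\[
\sum_i|D(g^mp_i)|^2\ge c\,m^{-4}b^{2m}|D|^2\quad\text{over }B,
\]
with $c>0$ independent of $m$. On the other hand, $g^mp_i\to0$ uniformly on $X_{j-1}$.

Cover $B_j$ by finitely many such sets $B$ and take $m$ large. We obtain a finite sum of squares $\psi_j$ such that
\[
\psi_j\le2^{-j}\ \text{ on }X_{j-1},\qquad N_\theta+N_{\psi_j}>0\ \text{ on }\mathcal S\text{ over }B_j .
\]
The sets $B_j$ cover $X\setminus\mathcal U$. By Lemma \ref{linear}, $\theta+\ddb\sum_j\psi_j$ is a K\"ahler metric with the required curvature, and it remains so when further sums of squares are added.

In the same way, high powers of such functions $g$ give a locally uniformly convergent sum of squares $\phi$ with $\phi\ge j$ on $X_{j+1}\setminus\operatorname{int}X_j$. Then $\phi^2$ is again a sum of squares, and
\[
\ddb\phi^2\ge2\sqrt{-1}\,\partial\phi\wedge\overline\partial\phi .
\]
Take $\psi=\phi^2+\sum_j\psi_j$. The proper function $\phi$ has bounded gradient for $\theta+\ddb\psi$, so this metric is complete.
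\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly (i) implies (ii), and (ii) implies (iii). Lemma \ref{normal}, applied on a neighborhood of $A$, shows that (iii) implies (ii). Lemmas \ref{extend} and \ref{global} show that (ii) implies (i), for either curvature condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bundles}]
Let $X$ be the total space, with projection $\pi$. The conditions are necessary because $TM$ and $E$ are holomorphic subbundles of $TX|_M$.

Conversely, let $\omega_M$ have $BI<0$ and let $h$ be Griffiths negative. We first check that $X$ is holomorphically convex. The manifold $\PP(E)$ is proper over the Remmert reduction of $M$, and $\OO_{\PP(E)}(1)$ is positive. Near any fiber of this proper map, some power $\OO_{\PP(E)}(k)$ is generated by sections \cite{Fujiki}. Apply Cartan's Theorem A to its coherent direct image. It follows that, for each $v_0\in E$ with $v_0\ne0$, there is a holomorphic function on $X$ that is homogeneous of positive degree along the fibers and nonzero at $v_0$.

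Now consider a discrete infinite sequence in $X$. If its projection is not relatively compact in $M$, some function from $M$ is unbounded on it. Otherwise, along a subsequence, the norms tend to infinity and the directions converge to some $[v_0]$. The homogeneous function above is then unbounded on it. So $X$ is holomorphically convex.

The function $t=|v|_h^2$ is strictly plurisubharmonic off the zero section, so $A\subset M$. Along $M$, the form $\pi^*\omega_M+\ddb t$ induces the direct sum metric on $TX|_M=TM\oplus E$, which is Griffiths negative. Thus \eqref{star} holds, and Theorem \ref{main1} applies to $\alpha=\pi^*[\omega_M]$.
\end{proof}

\section{Negatively curved metrics near compact curves}\label{sec4}

\subsection{Bundles on a Riemann surface}
At a singular point of a curve, the metrics along the various branches must come from one ambient metric. The next lemma lets us prescribe them there, together with the area.

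\begin{lemma}\label{curvelemma}
Let $V$ be a holomorphic vector bundle with ample dual on a compact Riemann surface $\Sigma$. Let $\iota:T\Sigma\to V$ be a nonzero holomorphic map, and let $a>0$. Let $P\subset\Sigma$ be a nonempty finite set. Let $H_0$ be a smooth metric on $V$ near $P$ that is Griffiths negative on a punctured neighborhood of $P$.

Then, for every sufficiently small $\varepsilon>0$, there is a smooth metric $H$ on $V$ such that $H=\varepsilon H_0$ near $P$, $H$ is Griffiths negative on $\Sigma\setminus P$, and $\iota^*H$ has area $a$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{curvelemma}]
By \cite{Umemura,CF}, $V$ has a Griffiths negative metric $H_1$. Around the points of $P$, choose disjoint small coordinate discs $\{|z|<2\}$ with holomorphic frames of $V$, so that $H_0$ is Griffiths negative for $0<|z|<2$. Put $y=\log|z|^2$. Let $\beta$ be a cutoff function with compact support in these discs that equals $1$ for $|z|\le1$. Fix $\kappa>0$ so small that $H_\infty=e^{\kappa\beta y}H_1$ is Griffiths negative on $\Sigma\setminus P$.

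Fix a smooth convex function $m$ with $m(x)=0$ for $x\le-2$, $m(x)=x$ for $x\ge2$, and $m''\ge c>0$ on $[-1,1]$. Fix a smooth function $b:\R\to[0,1]$ with $b(x)=0$ for $x\le-1$ and $b(x)=1$ for $x\ge1$. For $T\ge1$ and $L\ge3T$, put $x=(y+L)/T$ and
\[
H_L=e^{\kappa(Tm(x)-L)}\bigl[(1-b(x))H_0+b(x)H_1\bigr]\quad\text{for }|z|\le1 .
\]
This equals $H_\infty$ when $x\ge2$, and we extend it by $H_\infty$ to the rest of $\Sigma$. Near $P$ it equals $e^{-\kappa L}H_0$. The exponent is subharmonic, so away from $P$ the metric $H_L$ is Griffiths negative outside the annuli $\{|x|\le1\}$.

On these annuli we have $|z|\le e^{-T}\le1/T$, and we use the coordinate $\zeta=\log z$. The matrix in brackets is uniformly bounded and uniformly positive. Its first and second derivatives in $\zeta,\overline\zeta$ are $O(T^{-1})$ and $O(T^{-2})$, uniformly in $L$. So its curvature is $O(T^{-2})$. The exponential factor contributes $-\kappa m''/T\le-\kappa c/T$. Fix $T$ large. Then $H_L$ is Griffiths negative on $\Sigma\setminus P$ for every $L\ge3T$.

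The area $a(L)$ of $\iota^*H_L$ is continuous in $L$. By dominated convergence, it tends to the positive area of $\iota^*H_\infty$ as $L\to\infty$. The metric $H=aH_L/a(L)$ has the required area, and near $P$ it equals $\varepsilon(L)H_0$ with $\varepsilon(L)=ae^{-\kappa L}/a(L)$. As $\varepsilon(L)$ is continuous and tends to zero, it takes every small positive value.
\end{proof}

\subsection{Extension to a K\"ahler metric}

\begin{proposition}\label{curveprop}
Let $A$ be a compact reduced curve in any complex manifold $X$ of dimension $n$. Suppose that $\nu^*\Omega^1_X$ is ample for the normalization $\nu$ of each irreducible component $C$ of $A$. Then, for any numbers $a_C>0$, there is a K\"ahler form $\omega$ near $A$ that satisfies \eqref{star} and $\int_C\omega=a_C$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{curveprop}]
Let $S\subset A$ be a finite set that contains the singular points and meets every component. Put $A^\circ=A\setminus S$. In disjoint coordinate balls centered at the points of $S$, let $\omega_0=\ddb(|z|^2+|z|^4)$. This metric has $BI<0$, by \eqref{rules} and Lemma \ref{linear}.

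Step 1: a metric on $TX|_{A^\circ}$. For each component apply Lemma \ref{curvelemma} with $V=\nu^*TX$, $\iota=d\nu$, $a=a_C$ and $P=\nu^{-1}(S)$, and with $H_0$ induced by $\omega_0$. Use the same $\varepsilon$ for all components. We obtain a Griffiths negative metric $H$ on $TX|_{A^\circ}$ that agrees with $\varepsilon\omega_0$ near $S$ and gives $C$ the area $a_C$.

Step 2: a closed form near $A^\circ$. The curve $A^\circ$ is a disjoint union of open Riemann surfaces, so it is Stein and its normal bundle is trivial. A Stein submanifold has a neighborhood biholomorphic to a neighborhood of the zero section in its normal bundle (\cite{Siu}, \cite[Theorem 3.3.3]{Forstneric}). So we may work near $A^\circ\times\{0\}$ in $A^\circ\times\C^{n-1}$. Let $z$ be a local coordinate on $A^\circ$ and let $w\in\C^{n-1}$. The components of $H$ are functions of $z$. Define
\[
\omega_1=\sqrt{-1}H_{z\overline z}\,dz\wedge d\overline z+2\operatorname{Re}\bigl[\sqrt{-1}\,d(H_{k\overline z}w^k\,d\overline z)\bigr]+\ddb\bigl(H_{k\overline l}w^k\overline{w^l}\bigr).
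\]
This form does not depend on the choice of $z$. It is closed and of type $(1,1)$ because $A^\circ$ has dimension one. At points with $w=0$ it equals $H$ on all of $TX$.

Step 3: gluing. On each branch at each point of $S$, choose a thin annulus $\mathcal A\Subset A^\circ$ that surrounds the point and lies in the region where $H=\varepsilon\omega_0$. The product of $\mathcal A$ with a small polydisc is Stein and has $H^2=0$. On it we may therefore write $\omega_1-\varepsilon\omega_0=\ddb\psi$ with $\psi$ real.

This form vanishes at points with $w=0$. So $\psi(z,0)$ is harmonic, and each $\psi_{w^k}(z,0)$ is holomorphic. Subtract from $\psi$ the pluriharmonic function
\[
\psi(z,0)+2\operatorname{Re}\sum_kw^k\psi_{w^k}(z,0).
\]
Then $\psi$, $d\psi$ and $\partial\overline\partial\psi$ all vanish along $w=0$. Let $\beta(z)$ equal $0$ near the inner boundary of $\mathcal A$ and $1$ near the outer boundary. The form $\varepsilon\omega_0+\ddb(\beta\psi)$ passes from $\varepsilon\omega_0$ to $\omega_1$, and it still equals $H$ along $w=0$.

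On a thin neighborhood of $A$ these forms patch to a K\"ahler form $\omega$. It equals $\varepsilon\omega_0$ near $S$, so \eqref{star} holds at $S$. For $x\in A^\circ$ and $U\in T_xA$, the tensor $R(U,\overline U,\cdot,\cdot)$ is the curvature of the restricted bundle $(TX|_{A^\circ},H)$, which is negative. The areas are those of Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $BI<0$, then $\Omega^1_X$ is Griffiths positive. It is therefore ample on each compact curve, and on its normalization.

Conversely, assume the ampleness condition. Let $\alpha$ be positive on all compact curves; the class $c_1(K_X)$ is one such. Since $\dim A\le1$, the set $\rho(A)$ is discrete. So the connected components of $A$ are compact and have disjoint neighborhoods. Apply Proposition \ref{curveprop} to each of them, with $a_C=\alpha\cdot C$.

A compact curve has arbitrarily small neighborhoods that deformation retract onto it, and its second real homology is spanned by its irreducible components. So the resulting K\"ahler form represents $\alpha$ near $A$. This is condition (iii) of Theorem \ref{main1}.
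\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Clearly (i) implies (ii). Let $\nu:\Sigma\to C$ be the normalization of a compact irreducible curve. The zero divisor $\Delta$ of $d\nu$ has degree $\sum_b(m_b-1)$, and there is an exact sequence of vector bundles
\[
0\to T\Sigma(\Delta)\to\nu^*TX\to Q\to0 .
\]
Inequality \eqref{genus} says that $\deg T\Sigma(\Delta)<0$. Under (ii), the induced metric on $T\Sigma(\Delta)$ has negative curvature away from $\Delta$. This gives (iii).

Now assume (iii). The curve $C$ is contracted by $\rho$, so $C^2<0$ by \cite{Grauert}. By adjunction, $K_X\cdot C=2p_a(C)-2-C^2>2g(C)-2$. Hence
\[
\deg Q=-K_X\cdot C+2g(C)-2-\deg\Delta<0 .
\]
So $\nu^*\Omega^1_X$ is an extension of two ample line bundles, and it is ample. Theorem \ref{main2} gives (i).
\end{proof}

\section{Calabi metrics on total spaces of Griffiths negative bundles}\label{sec5}

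We use the notation of Theorem \ref{main3}. Let $X$ be the total space of $E$, and write $N_u=N_{u(t)}$ and $N_0=N_{\pi^*\omega_g}$. Put $y=\log t$, and denote $d/dy$ by a dot. Define
\[
\sigma=tu'(t),\qquad\mu=\dot\sigma/\sigma .
\]
Then $\dot\sigma=tq$ and $\ddot\sigma=(1-\chi)\dot\sigma$. Integrating from $-\infty$, we see that $\mu(y)$ is the mean of $1-\chi$ over $(-\infty,y]$ with weight $\dot\sigma$. If $\chi'<0$, it follows that
\begin{equation}\label{mu}
1<\mu<1-\chi,\qquad\dot\mu=\mu(1-\chi-\mu)>0,
\end{equation}
and that $\sigma\to\infty$ and $\mu\to1-\chi(\infty)$ as $y\to\infty$.

The manifold $X\setminus M$ is the complement of the zero section in the tautological line bundle over $\PP(E)$. Choose normal coordinates $z$ for $\vartheta$ at a point of $\PP(E)$, and a logarithmic fiber coordinate $\zeta$ such that $y=\zeta+\overline\zeta+|z|^2+O(|z|^4)$. For $D\in\mathcal C$ at a point with $z=0$, write
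\[
U=(\xi,a),\qquad W=(\eta,b),\qquad Z=(\Xi,c),\qquad\lambda=b\xi+a\eta .
\]
The next formula is a version of the line bundle computation in \cite[Section 3]{WY}. For $u=t^m$, compare \cite[Section 5]{Wang}.

\begin{lemma}[curvature away from the zero section]\label{formula}
With $R=R^\vartheta(\xi,\overline\xi,\eta,\overline\eta)$ and $G=G(\xi,\eta)$, we have
\begin{align*}
N_u(D)={}&\sigma|\Xi+\mu\lambda|^2+\dot\sigma|c+(1-\chi)ab|^2+\sigma(\mu G-R)\\
&+\dot\sigma(1-\chi-\mu)|\lambda|^2-\dot\sigma\,t\chi'|ab|^2 .
\end{align*}
In particular, if $\chi'<0$, then $N_u>0$ on $\mathcal S$ over every point of $X\setminus M$ where $\mu>p_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{formula}]
The derivatives of $y\circ\gamma$ at the origin are
\begin{gather*}
y_s=a,\quad y_\tau=b,\quad y_{s\tau}=c,\quad y_{s\overline s}=|\xi|^2,\quad y_{\tau\overline\tau}=|\eta|^2,\quad y_{s\overline\tau}=\langle\xi,\eta\rangle,\\
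y_{s\tau\overline s}=\langle\Xi,\xi\rangle,\quad y_{s\tau\overline\tau}=\langle\Xi,\eta\rangle,\quad y_{s\tau\overline s\overline\tau}=|\Xi|^2-R .
\end{gather*}
The chain rule gives
\begin{align*}
N_u(D)={}&\sigma(|\Xi|^2-R)+\dot\sigma\bigl(2\operatorname{Re}\langle\Xi,\lambda\rangle+|c|^2+G\bigr)\\
&+\ddot\sigma\bigl(2\operatorname{Re}(c\,\overline{ab})+|\lambda|^2\bigr)+\dddot\sigma|ab|^2 .
\end{align*}
Completing the squares in $\Xi$ and $c$ gives the formula.

Suppose that $\chi'<0$ and $\mu>p_0$. By \eqref{mu}, all five terms are nonnegative. If they all vanish, then $G$, $\lambda$, $ab$, $\Xi$ and $c$ are zero. This means $U\odot W=0$ and $Z=0$, so $D=0$.
\end{proof}

The next lemma is a counterpart of the Griffiths negativity of the vertical tangent bundle that Wan \cite{Wan24} assumes for compact fibrations.

\begin{lemma}[curvature in the vertical directions]\label{vertical}
If $\chi'<0$, then $N_u(D)>0$ for every $D\in\mathcal S$ with $N_0(D)=0$.
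\end{lemma}

\begin{proof}[Proof of Lemma \ref{vertical}]
Since $g$ has $BI<0$, the equation $N_0(D)=0$ means $\pi_*D=0$. Use local coordinates centered at the base point and a normal holomorphic frame of $E$. After exchanging $s$ and $\tau$ if necessary, $D$ is represented by
\[
\gamma(s,\tau)=(\tau\eta,\ v+sa+\tau b+s\tau c),\qquad v,a,b,c\in\C^r,
\]
where $r$ is the rank of $E$. Over the point $\tau\eta$ we have $|v|_h^2=|v|^2+|\tau|^2\Theta(v)+O(|\tau|^3)$. Here $\Theta(v)=-R^E(\eta,\overline\eta,v,\overline v)$, which is positive definite if $\eta\ne0$. Therefore
\begin{equation}\label{split}
N_u(D)=N_{u(|v|^2)}(D')+\partial_a\partial_{\overline a}\bigl[u'(|v|^2)\,\Theta(v)\bigr],
\end{equation}
where $D'$ is the operator on $\C^r$ defined by $(a,b,c)$.

The first term is positive if $D'\ne0$. For $v\ne0$, this follows from Lemma \ref{formula} over a one-point base, where $R=G$ and $\mu>1$. For $v=0$, the term equals $u'(0)|c|^2+u''(0)G(a,b)$, and $2u''(0)=-\chi'(0)q(0)>0$.

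The second term vanishes if $a=0$ or $\eta=0$, and it is positive otherwise. At $v=0$ it equals $u'(0)\Theta(a)$. For $v\ne0$, note that $\log u'=\log\sigma-y$ has positive first and second derivatives in $y$, by \eqref{mu}. So $\log u'(|v|^2)$ is strictly plurisubharmonic there, while $\log\Theta$ is plurisubharmonic.

Finally, if $D'=0$ and $D\ne0$, then $a\ne0$ and $\eta\ne0$. So at least one of the two terms in \eqref{split} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) Choose $t_0$ such that $\mu>p_0$ for $t\ge t_0$. Over $\{t\ge t_0\}$ we have $N_u>0$ by Lemma \ref{formula}, and $N_0\ge0$. Over the compact set $\{t\le t_0\}$, Lemmas \ref{vertical} and \ref{compact} give $N_u+KN_0>0$ for large $K$. So $\omega_K$ is K\"ahler with $BI<0$.

If $p_0\le1$, then $N_u>0$ over $X\setminus M$ by \eqref{mu}, and hence $N_u\ge0$ everywhere. In this case Lemma \ref{vertical} gives $N_u+KN_0>0$ for every $K>0$.

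For completeness, note that $q$ is increasing. So
\[
\omega_K\ge\dot\sigma\sqrt{-1}\,\partial y\wedge\overline\partial y\ge4q(0)\sqrt{-1}\,\partial\sqrt t\wedge\overline\partial\sqrt t,
\]
and the proper function $\sqrt t$ has bounded gradient.

(ii) On a line through the origin of a fiber, the induced metric is $q(|v|^2)|dv|^2$. Its curvature is negative, so $-\chi'=\partial_v\partial_{\overline v}\log q>0$.

Suppose that $1-\chi(\infty)<p_0$. Choose $\xi,\eta$ that attain $p_0$, and take $a=b=c=0$ and $\Xi=0$. Then $N_u(D)=\sigma G(\mu-p_0)\to-\infty$ as $y\to\infty$. But $N_0(D)$ does not depend on $y$, since $\pi$ factors through $\PP(E)$. This contradicts $N_u+KN_0>0$.
\end{proof}

\appendix

\section{Examples where ampleness is not sufficient}\label{app}

\subsection{A pencil of quartics}
Let $\{F+tF'=0\}$ be a general pencil of plane quartics. Its total space $f:\overline X\to\PP^1$ is the blow-up of $\PP^2$ at $16$ points. There are $27$ singular fibers, each irreducible with one node, and the fiber $C_\infty$ is smooth. Put $X_1=f^{-1}(\C)$. Its compact irreducible curves are the fibers $C_t$.

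\begin{proof}[Proof of Theorem \ref{main4}(i)]
Step 1: (Amp) holds. The normalization $\nu:\Sigma\to C_t$ of a nodal fiber is an immersion from a curve of genus two. The bundle $\nu^*\Omega^1_{X_1}$ has degree $K_{\overline X}\cdot C_t=4$ and surjects onto $K_\Sigma$. So it is an extension of two line bundles of degree two, and it is ample.

On a smooth fiber we have
\[
0\to\OO\to\Omega^1_{X_1}|_{C_t}\to K_{C_t}\to0 .
\]
If this sequence does not split, every nonzero quotient bundle has positive degree. The bundle is then ample by Hartshorne's criterion \cite[Theorem 6.4.15]{Laz}.

A splitting lifts $\partial_t$ to a section $(v,\partial_t)$ of $TX_1|_{C_t}\subset T\PP^2|_{C_t}\oplus\OO$. Since $H^1(\PP^2,T\PP^2(-4))=0$, the section $v$ is the restriction of a linear vector field. Tangency to $X_1$ then gives $F'\in\mathfrak{gl}_3\cdot(F+tF')$. The pairs $(F,F')$ for which this happens for some $t$ depend on at most $15+9+1$ parameters out of $30$. So it does not happen for a general pencil.

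Thus (Amp) holds. By Proposition \ref{curveprop} and Lemma \ref{normal}, each fiber has a neighborhood that carries a K\"ahler metric with $BI<0$.

Step 2: a line bundle that is not nef. The sheaf $\ker df$ is the line bundle $K_{\overline X/\PP^1}^{-1}$. In local coordinates it is generated by $f_{z_2}\partial_{z_1}-f_{z_1}\partial_{z_2}$. This vector field vanishes only at the nodes, where its components generate the maximal ideal. Let $b:\widetilde X\to\overline X$ be the blow-up of the $27$ nodes, with exceptional divisor $\mathcal E$. Then $\Lambda=b^*(\ker df)\otimes\OO(\mathcal E)$ is a line subbundle of $b^*T\overline X$, and
\begin{equation}\label{square}
\Lambda^2=(K_{\overline X}+2C_\infty)^2-27=(-7+16)-27<0 .
\end{equation}

Step 3: the contradiction. Suppose that $X_1$ has a K\"ahler metric $\omega$ with $BI\le0$. It induces a smooth seminegative metric on $\Lambda$ over $\widetilde X\setminus C_\infty$.

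Near a point of $C_\infty$, use coordinates $(z,s)$ with $s=1/f$, so that $\partial_z$ generates $\Lambda$. The function $\ell=|\partial_z|^2_\omega$ has plurisubharmonic logarithm for $s\ne0$. Its integral over a disc $\{|z|<\delta,\ s=\text{const}\}$ is bounded by the area of the fiber. This area does not depend on $s$, because $\omega$ is closed. The mean value inequality now bounds $\ell$ near $s=0$, and so $\log\ell$ extends plurisubharmonically across $C_\infty$.

Hence $\Lambda^{-1}$ has a singular semipositive metric that is smooth off $C_\infty$. Its degree is therefore nonnegative on every irreducible curve other than $C_\infty$, and its degree on $C_\infty$ is $4$. So $\Lambda^{-1}$ is nef, and $\Lambda^2\ge0$ by Kleiman's theorem \cite[Theorem 1.4.9]{Laz}. This contradicts \eqref{square}.
\end{proof}

\subsection{Two fourfolds}
By Du--Xie \cite[Theorem 1.1]{DX}, there are an abelian surface $T$ and a rank two bundle $E$ on $T$ such that $E^*$ is ample and $E$ has no smooth Griffiths seminegative metric. We first show that the obstruction survives finite covers.

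\begin{lemma}\label{descent}
If $f:M\to T$ is a finite surjective map from a compact complex manifold, then $f^*E$ has no Griffiths negative metric.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{descent}]
Suppose that $h_0$ is such a metric. For $a\in T$ put $f_a=f+a$. Extend $h_0$ to a smooth metric on the pullback of $E$ under $(m,a)\mapsto f_a(m)$. Its restriction $h_a$ to $f_a^*E$ is Griffiths negative for $a$ near $0$. For such $a$, the function
\[
k_a(x,v)=\sum_{f_a(m)=x}|v|^2_{h_a(m)},\qquad v\in E_x,
\]
with points counted with multiplicity, is the trace of a plurisubharmonic function under a finite map. So it is continuous and plurisubharmonic on the total space of $E$.

Let $\beta\ge0$ be a nonzero smooth function supported near $0$, and let $da$ be an invariant volume form on $T$. The function $k=\int_T\beta(a)k_a\,da$ is plurisubharmonic. The substitution $a=x-f(m)$ gives
\[
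k(x,v)=\int_M\beta(x-f(m))\,|v|^2_{h_{x-f(m)}(m)}\,f^*(da).
\]
So $k$ is the squared norm of a smooth Hermitian metric on $E$. This metric is Griffiths seminegative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}(ii) and (iii)]
Step 1: a map with cusps along $T$. Let $\overline E=\PP(E\oplus\OO)$, with fiber coordinates $[v_1:v_2:v_0]$ and zero section $T=\{v_1=v_2=0\}$. Choose a line bundle $H$ on $T$ such that $S^kE^*\otimes H$ is globally generated for $k=0,2,3$. The sections of these three bundles form a linear system on $\overline E$. On each fiber it is spanned by
\[
v_0^3,\qquad v_0v_iv_j,\qquad v_iv_jv_l\qquad(1\le i,j,l\le2).
\]
These cubics have no common zero and define an injective map of the fiber. The map is an immersion away from $[0:0:1]$, and its differential vanishes at that point.

Take the Segre product of this system with a projective embedding of the base $T$. We get a finite morphism $\phi:\overline E\to\PP^d$ that embeds $T$. Its differential is injective off $T$, and along $T$ its kernel is the vertical tangent bundle $E$.

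Step 2: a fiber product. Let $\mathcal B$ be a smooth compact quotient of the $d$-dimensional ball, and choose a finite surjective morphism $\psi:\mathcal B\to\PP^d$. Compose $\phi$ with a general automorphism of $\PP^d$. By Kleiman's transversality theorem \cite{Kleiman}, the fiber products
\[
M'=\mathcal B\times_{\PP^d}T\ \subset\ X'=\mathcal B\times_{\PP^d}\overline E
\]
are then smooth, of pure dimensions $2$ and $4$. The projections $e:X'\to\mathcal B$ and $f:M'\to T$ are finite, and $e$ embeds $M'$.

A tangent vector to $X'$ is a pair $(\xi,\eta)$ with $d\psi(\xi)=d\phi(\eta)$. So $de$ is injective off $M'$, and along $M'$ its kernel is $f^*E$. Let $M$ be a connected component of $M'$, and let $X_3$ be the component of $X'$ that contains it. As a submanifold of $\mathcal B$, the surface $M$ has a K\"ahler metric with $BI<0$.

Step 3: proof of (ii). Let $X_2$ be the total space of $f^*E$ over $M$. It is quasi-projective. Since $f^*E^*$ is ample, $X_2$ is $1$-convex with exceptional set $M$ \cite{Grauert}. The bundle $\Omega^1_{X_2}|_M=\Omega^1_M\oplus f^*E^*$ is ample, so (Amp) holds. A Griffiths negative metric on $TX_2$ would restrict to one on the subbundle $f^*E$, contrary to Lemma \ref{descent}.

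Step 4: proof of (iii). Since $f^*E\subset TX_3|_M$, Lemma \ref{descent} also excludes Griffiths negative metrics on $TX_3$. It remains to show that $\Omega^1_{X'}$ is ample.

Fix an ample class $\mathcal H$ on $X'$. We use the Barton--Kleiman criterion \cite[Proposition 6.1.18]{Laz}: the dual of a bundle $V$ is ample if and only if there is $\delta>0$ such that
\begin{equation}\label{barton}
\deg\mathcal L\le-\delta\deg\nu^*\mathcal H
\end{equation}
for every nonconstant map $\nu$ from a compact Riemann surface and every line subbundle $\mathcal L\subset\nu^*V$. The criterion holds for $V=e^*T\mathcal B$ on $X'$ and for $V=f^*E$ on $M'$, with a common $\delta$.

Now let $\mathcal L\subset\nu^*TX'$ be a line subbundle. If $de$ maps $\mathcal L$ nontrivially to $\nu^*e^*T\mathcal B$, then \eqref{barton} holds for the saturation of the image, and hence for $\mathcal L$. Otherwise $\nu$ maps into $M'$ and $\mathcal L\subset\nu^*f^*E$, so \eqref{barton} holds again. Therefore $\Omega^1_{X'}$ is ample.
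\end{proof}

\end{document}
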